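\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\renewcommand{\subset}{\subseteq}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\DeclareMathOperator{\LF}{LF}
\newcommand{\set}[2]{\left\{ #1 :\, #2 \right\}}

\title[Sharp ergodicity for Polish wreath products]{Sharp ergodicity criteria for actions of Polish wreath products}
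\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ and $\Delta$ be countably infinite groups. We prove that $\Gamma\wr\Gamma$ has an action with meager orbits which is generically ergodic with respect to all actions of $\Delta\wr\Delta$ if and only if no quotient of $\Gamma$ by a finite normal subgroup is a subquotient of $\Delta$. This answers a question of Shani.
Our main result replaces $\Delta\wr\Delta$ by the class of all Polish groups built from $\Delta$ by closed subgroups, quotients, countable products, extensions, and increasing open unions. Such an action then exists if and only if no quotient of $\Gamma$ by a \emph{locally finite} normal subgroup lies in the class.
The criterion changes because a single Polish $p$-group classifies the $\Gamma$-jump of $E_0$ for every countable locally finite group $\Gamma$.
\end{abstract}

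\maketitle

\section{Introduction}

An equivalence relation on a Polish space is \textbf{induced by} a Polish group $G$ if its classes are the orbits of a continuous action of $G$. (Allowing Borel actions would change none of our results; see Remark~\ref{rem: Borel actions}.)
How much does the collection of these relations remember about $G$? We study this question for the full support \textbf{wreath products} $\Lambda\wr\Gamma=\Lambda^\Gamma\rtimes\Gamma$, where $\Gamma$ is countable and acts on $\Lambda^\Gamma$ by the shift.

A \textbf{homomorphism} from $E$ to $F$ is a map sending $E$-related points to $F$-related points. We write $E\leq_B F$, and say that $E$ is \textbf{Borel reducible} to $F$, if some Borel homomorphism is injective on classes. At the other extreme, $E$ is \textbf{generically $F$-ergodic} if for each Borel homomorphism from $E$ to $F$ some $F$-class has a comeager preimage. When the $E$-classes are meager, this rules out $E\leq_B F$.
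For a Polish group $H$, call $E$ \textbf{generically $H$-ergodic} if it is generically $F$-ergodic for every $F$ induced by $H$.

The basic actions of wreath products are the jumps of Clemens and Coskey~\cite{CC22}. Given $E$ on $X$ and a countable group $\Gamma$, the \textbf{$\Gamma$-jump} $E^{[\Gamma]}$ relates $x,y\in X^\Gamma$ when some shift of $x$ is coordinatewise $E$-related to $y$. If $\Lambda$ induces $E$ then $\Lambda\wr\Gamma$ induces $E^{[\Gamma]}$.
Write $J_1^{[\Gamma]}$ for the shift relation on $2^\Gamma$ and $J_2^{[\Gamma]}$ for its $\Gamma$-jump. Thus $J_2^{[\Gamma]}$ is induced by $\Gamma\wr\Gamma$, and its classes are meager if $\Gamma$ is infinite. As usual, $E_0$ is eventual equality on $2^\omega$.

A \textbf{section} of a countable group is a group isomorphic to a quotient of one of its subgroups. A Polish group is \textbf{TSI} if the identity has a base of conjugation invariant neighborhoods, and \textbf{non-Archimedean} if it has a base of open subgroups.

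\begin{ex}\label{ex: known}
The following is known for countably infinite groups $\Gamma$ and $\Delta$.
\begin{enumerate}
\item (Allison--Panagiotopoulos~\cite{AP21}, extending Allison~\cite{All20}) $J_2^{[\Gamma]}$ is generically $H$-ergodic for every TSI Polish group $H$.
\item (Shani~\cite[Theorem~1.3]{Sha26}) Assume that all homomorphisms from $\Gamma$ to sections of $\Delta$ have finite image and kernel isomorphic to $\Gamma$. Then $J_2^{[\Gamma]}$ is generically $(\Delta\wr\Delta)$-ergodic. It is even generically $H$-ergodic for every closed subgroup $H$ of the infinitely iterated wreath product $\Delta^{\wr\omega}$ \cite[Proposition~2.1]{Sha26}.
\end{enumerate}
\end{ex}

Shani asked for which pairs $\Gamma,\Delta$ there is \emph{some} generically $(\Delta\wr\Delta)$-ergodic action of $\Gamma\wr\Gamma$ \cite[Question~1.8(1)]{Sha26}. (The orbits should be meager, to exclude trivial examples.) Our first result is the answer.

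\begin{thm}\label{thm: wreath}
For countably infinite groups $\Gamma$ and $\Delta$, the following are equivalent.
\begin{enumerate}
\item Every homomorphism from $\Gamma$ to a section of $\Delta$ has infinite kernel.
\item $\Gamma\wr\Gamma$ induces an equivalence relation with meager classes which is generically $(\Delta\wr\Delta)$-ergodic.
\item $J_2^{[\Gamma]}$ is generically $H$-ergodic for every Polish group $H$ with an open normal TSI subgroup $B$ such that $H/B$ is a section of $\Delta$.
\end{enumerate}
\end{thm}

Condition (1) is due to Shani, who used it in \cite[Theorem~1.3]{Sha19} to compare the two particular relations $J_2^{[\Gamma]}$ and $J_2^{[\Delta]}$. In Theorem~\ref{thm: wreath} the actions on both sides are arbitrary.

All the target groups so far have a special shape: they are approached through chains of open normal subgroups. Our main theorem removes this restriction.
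For a family $\cD$ of countable discrete groups, let $\cE(\cD)$ be the smallest isomorphism closed class of Polish groups which contains $\cD$ and is closed under
\begin{itemize}
\item closed subgroups, quotients by closed normal subgroups, and countable products;
\item extensions: if $M\vartriangleleft H$ is closed and $M,H/M$ are in the class, so is $H$;
\item increasing unions: if $H$ is the union of an increasing sequence of open subgroups in the class, then $H$ is in the class.
\end{itemize}
For instance, $\cE(\{\Delta\})$ contains $\Delta\wr\Delta$ and $\Delta^{\wr\omega}$, and $\cE(\{\Z\})$ contains every solvable non-Archimedean Polish group.

A subgroup $B$ of a Polish group $H$ is \textbf{thin} if $\bigcap_{b\in B}bUb^{-1}$ is a neighborhood of $1$ in $H$ whenever $U$ is. Open TSI subgroups are thin. So is the base group of a permutational wreath product $\Lambda^J\rtimes Q$, where $\Lambda$ is any TSI Polish group and $Q$ acts continuously on the countable set $J$.
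Let $\LF(\Gamma)$ be the largest locally finite normal subgroup of $\Gamma$.

\begin{thm}\label{thm: main}
Let $\cD$ be a family of countable groups containing a nontrivial group, and let $\Gamma$ be a countably infinite group. The following are equivalent.
\begin{enumerate}
\item $\Gamma/\LF(\Gamma)\notin\cE(\cD)$.
\item $\Gamma\wr\Gamma$ induces an equivalence relation with meager classes which is generically $H$-ergodic for every $H\in\cE(\cD)$.
\item $J_2^{[\Gamma]}$ is generically $H$-ergodic for every Polish group $H$ with a closed normal thin subgroup $B$ such that $H/B\in\cE(\cD)$.
\item $E_0^{[\Gamma]}$ is not Borel reducible to any equivalence relation induced by a group in $\cE(\cD)$.
\end{enumerate}
\end{thm}

Condition (1) is purely algebraic. By Proposition~\ref{prop: decomposable}, the countable members of $\cE(\cD)$ are just the groups obtained from $\cD$ by sections, extensions, and increasing unions of countable groups.

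\begin{ex}\label{ex: main}
\begin{enumerate}
\item For $\Gamma=\Z^m$ and $\Delta=\Z^n$, where $m,n\geq1$, the conditions of Theorem~\ref{thm: wreath} hold exactly when $m>n$. They also hold for $\Gamma=\Q$ and $\Delta=\Z[1/2]$. None of these pairs is covered by Example~\ref{ex: known}(2).
\item If $\Gamma$ has an element of infinite order, then $J_2^{[\Gamma]}$ is generically $H$-ergodic for every $H$ built from countable torsion groups by the operations above.
\item Let $\cD$ consist of $\Z$ and the finite groups. The conditions of Theorem~\ref{thm: main} hold exactly when $\Gamma$ is not elementary amenable. For such $\Gamma$, $J_2^{[\Gamma]}$ is generically $H$-ergodic for every solvable non-Archimedean Polish group $H$.
\item If $\Gamma$ is locally finite, the conditions of Theorem~\ref{thm: main} fail for every $\cD$. Thus the conclusion of Example~\ref{ex: known}(2) does not extend from $\Delta^{\wr\omega}$ to all of $\cE(\{\Delta\})$, even for $\Gamma=\Z_3^{<\omega}$ and $\Delta=\Z_2^{<\omega}$. Here $\Z_p^{<\omega}$ is the direct sum of countably many cyclic groups of order $p$.
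\end{enumerate}
\end{ex}

We will deduce these theorems from two technical results, pointing in opposite directions. The first gives ergodicity.

\begin{thm}\label{thm: ergodicity}
Let $E$ be induced by a continuous Polish group action with a dense orbit, and let $\Gamma$ be a countably infinite group. Let $B$ be a closed normal thin subgroup of a Polish group $H$. Assume that either
\begin{enumerate}
\item[(a)] $B$ is open, and every homomorphism from $\Gamma$ to a section of $H/B$ has infinite kernel; or
\item[(b)] $H/B\in\cE(\cD)$ and $\Gamma/\LF(\Gamma)\notin\cE(\cD)$, for some nonempty family $\cD$ of countable groups.
\end{enumerate}
Then $E^{[\Gamma]}$ is generically $H$-ergodic.
\end{thm}

The second gives classification. If a countable group $\Phi$ acts on a countable set $I$, let $E_0^{[\Phi\curvearrowright I]}$ relate $x,y\in(2^\omega)^I$ when some $\Phi$-shift of $x$ is coordinatewise $E_0$-related to $y$.

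\begin{thm}\label{thm: p-group}
For each prime $p$ there is a Polish group $\mathbf H(p)\in\cE(\{\Z_p\})$, which is a locally finite $p$-group, with the following property. For every action of a countable locally finite group $\Phi$ on a countable set $I$, $E_0^{[\Phi\curvearrowright I]}$ is Borel reducible to an equivalence relation induced by $\mathbf H(p)$.
\end{thm}

So a Polish group can classify $E_0^{[\Gamma]}$ without sharing any nontrivial subquotient with $\Gamma$. Compare Allison's theorem~\cite{All23} that a non-Archimedean Polish group which classifies equality of countable sets of reals must have $S_\infty$ as a quotient of a closed subgroup.

The building blocks in Theorem~\ref{thm: main} are countable groups. We do not know whether this is necessary.

\begin{question}
\begin{enumerate}
\item Does Theorem~\ref{thm: main} hold when $\cD$ is an arbitrary family of non-Archimedean Polish groups containing a nontrivial group?
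\item Let $\Gamma$ be a countably infinite simple locally finite group. Is $J_2^{[\Gamma]}$ generically $H$-ergodic for every solvable Polish group $H$?
\end{enumerate}
\end{question}

The proof of Theorem~\ref{thm: ergodicity} uses Baire category in place of the symmetric models of \cite{Sha19,Sha26}. By shrinking $\Gamma$ and the domain, we force a given homomorphism to be implemented by smaller and smaller open subgroups of $H$. The step which passes to an open normal subgroup is a version of Shani's construction of a homomorphism from $\Gamma$ to a section of $\Delta$. We add a step for increasing unions, and we prove that these two steps suffice for all groups in $\cE(\cD)$, even though the kernels of the extensions need not be open.

\section{Proofs of Theorem~\ref{thm: wreath}, Theorem~\ref{thm: main}, and Example~\ref{ex: main}}

In this section we take Theorems~\ref{thm: ergodicity} and~\ref{thm: p-group} for granted and derive the other results. We use the following standard facts.

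\begin{fact}\label{fact: standard}
\begin{enumerate}
\item A Borel action of a Polish group on a standard Borel space is continuous for some Polish topology with the same Borel sets. Given countably many Borel sets, each invariant under an open subgroup, the topology can be chosen to make them open \cite[5.1.8, 5.2.1]{BK96}.
\item (Mackey--Hjorth) If $G$ is a quotient of a closed subgroup of $H$, each relation induced by $G$ is Borel reducible to one induced by $H$ \cite[3.5.2]{Gao09}.
\item A countable Borel equivalence relation on a Polish space is hyperfinite on an invariant comeager Borel set \cite[12.1]{KM04}. Hyperfinite relations are Borel reducible to $E_0$ \cite{DJK94}, and $E_0$ is Borel reducible to every non-smooth Borel equivalence relation \cite{HKL90}.
\item A separable metrizable space which is a continuous open image of a Polish space is Polish \cite[8.19]{Kec95}.
\end{enumerate}
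\end{fact}

\subsection{Arbitrary actions of $\Gamma\wr\Gamma$}

The next proposition lets us treat all actions of $\Gamma\wr\Gamma$ at once. Its proof uses orbit closures of open normal subgroups, as in the first step of Allison's analysis of TSI actions~\cite{All20}.

\begin{prop}\label{prop: all actions}
Let $G$ be a Polish group with an open normal subgroup $N$, such that the open normal subgroups of $N$ form a base at the identity. No equivalence relation with meager classes induced by $G$ is generically $E_0^{[G/N]}$-ergodic.
\end{prop}

\begin{proof}
Let $G$ act continuously on $Z$ with meager orbits, and let $(N_k)_{k<\omega}$ be a base of open normal subgroups of $N$. Given $z\in Z$, cover $Nz$ by countably many closed nowhere dense sets. By the Baire category theorem in $N$, one of them contains some $gN_kz$, and then $N_kz$ is nowhere dense. We may therefore fix $k$ such that
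\begin{equation}\label{eq: nowhere dense}
\set{z\in Z}{N_kz\text{ is nowhere dense}}\text{ is not meager.}
\end{equation}

Fix a countable base for $Z$. Let $\cO$ be the countable family of the open $N_k$-invariant sets $gN_kO$, for $g\in N$ and $O$ basic. Removing their boundaries leaves an $N$-invariant dense $G_\delta$ set $Z'$. The map $t\colon Z'\to 2^{\cO}$ which records membership in the sets of $\cO$ is continuous and $N$-equivariant, and $N_k$ acts trivially on $T=t(Z')$. For basic $O$,
\[
t(O\cap Z')=\set{s\in T}{s(N_kO)=1}.
\]
So $t\colon Z'\to T$ is open, and $T$ is Polish. If $t(z')=t(z)$ then $N_kz$ meets each basic neighborhood of $z'$. Thus the fiber of $t$ through $z$ is contained in $\overline{N_kz}$. By \eqref{eq: nowhere dense}, $t$ takes uncountably many values on each comeager subset of $Z'$.

The countable group $N/N_k$ acts continuously on $T$. Let $r$ be a Borel reduction of its orbit relation to $E_0$, defined on an invariant comeager Borel set $T_0$. Put $\theta=r\circ t$ on the $N$-invariant comeager set $t^{-1}(T_0)$, and let $\theta$ be constant on the rest of $Z$. Then $\theta$ sends $N$-orbits into $E_0$-classes. As $r$ is countable-to-one, $\theta$ also takes uncountably many values on each comeager set.

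Choose representatives $g_q\in G$ for $q\in G/N$, with $g_1=1$, and let $\Theta(z)(q)=\theta(g_q^{-1}z)$. If $g\in G$ has image $\bar g$ in $G/N$, then $g_q^{-1}g\in Ng_{\bar g^{-1}q}^{-1}$, so $\Theta(gz)(q)\mathrel{E_0}\Theta(z)(\bar g^{-1}q)$. Hence $\Theta$ is a Borel homomorphism to $E_0^{[G/N]}$. On the preimage of a single class, $\theta(z)=\Theta(z)(1)$ takes only countably many values. So no such preimage is comeager.
\end{proof}

\begin{remark}\label{rem: Borel actions}
By Fact~\ref{fact: standard}(1), nothing changes if the target relations come from Borel actions. The same is true for the source, where the topology matters. Let $a\colon G\times Z\to Z$ be a Borel action of a non-Archimedean Polish group on a Polish space. The Borel sets with meager preimage under $a$ form an invariant c.c.c.\ $\sigma$-ideal $\mathcal I$, which agrees with the meager ideal on invariant sets.

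For a basic open subgroup $V$ and a nonempty basic open $O\subset Z$, let $C_{V,O}$ be a Borel set which is least, modulo $\mathcal I$, with preimage comeager in $V\times O$. It is $V$-invariant modulo $\mathcal I$. By the Kuratowski--Ulam theorem we may replace it by its Vaught transform and assume that it is $V$-invariant. Choose a Polish topology making $a$ continuous and these sets open, and delete the union of the open sets in $\mathcal I$. Each Borel set outside $\mathcal I$ contains a translate of some $C_{V,O}$ modulo $\mathcal I$. So closed sets outside $\mathcal I$ have nonempty interior, and $\mathcal I$ is the meager ideal of the new space. We obtain a continuous action on an invariant comeager subset of $Z$, with the same meager invariant Borel sets. This preserves meagerness of the orbits and generic $H$-ergodicity.
\end{remark}

\subsection{Theorem~\ref{thm: wreath}}

Theorem~\ref{thm: ergodicity}(a), applied to $E=J_1^{[\Gamma]}$, gives (1)$\implies$(3). Taking $H=\Delta\wr\Delta$ and $B=\Delta^\Delta$ gives (3)$\implies$(2).

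Suppose that (1) fails. Then there are a finite $\Phi\vartriangleleft\Gamma$ and groups $\Delta_0\vartriangleleft\Delta_1\leq\Delta$ such that $\bar\Gamma=\Gamma/\Phi$ is isomorphic to $\Delta_1/\Delta_0$. Proposition~\ref{prop: all actions} applies to $G=\Gamma\wr\Gamma$ and $N=\Gamma^\Gamma\rtimes\Phi$, since the groups $\set{b\in\Gamma^\Gamma}{b\restriction S=1}$, for finite $\Phi$-invariant $S$, are normal in $N$. To refute (2), it therefore suffices to reduce $E_0^{[\bar\Gamma]}$ to a relation induced by $\Delta\wr\Delta$.

Since $\Delta$ is infinite, $J_1^{[\Delta]}$ is not smooth. So $E_0^{[\bar\Gamma]}\leq_B(J_1^{[\Delta]})^{[\bar\Gamma]}$, and the latter is induced by $\Delta\wr\bar\Gamma$. The pairs $(b,\delta)\in\Delta\wr\Delta$ such that $\delta\in\Delta_1$, $b$ is trivial off $\Delta_1$, and $b$ is constant on each coset of $\Delta_0$ in $\Delta_1$, form a closed subgroup with quotient $\Delta\wr\bar\Gamma$. Fact~\ref{fact: standard}(2) completes the proof.

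\subsection{Theorem~\ref{thm: main}}

Theorem~\ref{thm: ergodicity}(b), applied to $J_1^{[\Gamma]}$ and to $E_0$, shows that (1) implies (3) and (4). Clearly (3)$\implies$(2). Proposition~\ref{prop: all actions}, with $N=\Gamma^\Gamma$, gives (2)$\implies$(4).

It remains to show that (4) fails when $\bar\Gamma=\Gamma/\Phi\in\cE(\cD)$, where $\Phi=\LF(\Gamma)$. Let $R=E_0^{[\Phi\curvearrowright\Gamma]}$. As $\Phi$ is normal, the shift action of $\Gamma$ induces an action of $\bar\Gamma$ on the $R$-classes, whose orbits correspond to the $E_0^{[\Gamma]}$-classes. Choose representatives $\gamma_q\in\Gamma$ for $q\in\bar\Gamma$. Then $x\mapsto(\gamma_q^{-1}x)_{q\in\bar\Gamma}$ reduces $E_0^{[\Gamma]}$ to $R^{[\bar\Gamma]}$.

Some $\Z_p$ is a section of a group in $\cD$, so $\mathbf H(p)\in\cE(\cD)$. By Theorem~\ref{thm: p-group}, $R\leq_B F$ for some $F$ induced by $\mathbf H(p)$. Hence $E_0^{[\Gamma]}\leq_B F^{[\bar\Gamma]}$, which is induced by $\mathbf H(p)\wr\bar\Gamma\in\cE(\cD)$.

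\subsection{Example~\ref{ex: main}}

Parts (1) and (4) are immediate. For (2) and (3), note that the countable torsion groups and the countable elementary amenable groups each form a class which is closed under sections, extensions, and increasing unions, and which contains the countable locally finite groups. Now apply Proposition~\ref{prop: decomposable} and Theorem~\ref{thm: main}.

Finally, $\cE(\{\Z\})$ contains all countable abelian groups. An abelian non-Archimedean Polish group is a closed subgroup of a countable product of these. A solvable non-Archimedean Polish group is obtained from abelian ones by finitely many extensions, along its closed derived series.

\section{Preliminaries}\label{sec: prelim}

This section contains the group theory needed for Theorem~\ref{thm: ergodicity}(b). Fix a nonempty family $\cD$ of countable groups. Let $\cC$ be the smallest class of countable groups which contains $\cD$ and is closed under sections, extensions, and unions of increasing sequences. Then $\cC\subset\cE(\cD)$.

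\subsection{Decomposable groups}

The following definition, and the rank in Lemma~\ref{lem: pairs}, are in the spirit of Wesolek's treatment of elementary locally compact groups~\cite{Wes15}.

\begin{defn}
A family $\cF$ of open subgroups of a Polish group $H$ is \textbf{saturated} if
\begin{enumerate}
\item[(S1)] open subgroups of members of $\cF$ are in $\cF$;
\item[(S2)] if $K'\vartriangleleft K\leq H$, $K'\in\cF$, and $K/K'\in\cC$, then $K\in\cF$;
\item[(S3)] $\cF$ is closed under unions of increasing sequences.
\end{enumerate}
For open subgroups $K,V$, write $K\preceq V$ if every saturated family containing $V$ contains $K$. Call $H$ \textbf{decomposable} if it is non-Archimedean and $H\preceq V$ for all open subgroups $V$.
\end{defn}

The relation $\preceq$ is transitive. Let $\phi\colon H\to H'$ be a continuous homomorphism. If $\cF$ is saturated in $H$, then the open $K'\leq H'$ with $\phi^{-1}(K')\in\cF$ form a saturated family. So $\preceq$ is preserved by preimages under $\phi$. In the same way, $\preceq$ is preserved by images under $\phi$ when $\phi$ is open.

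\begin{prop}\label{prop: decomposable}
Every group in $\cE(\cD)$ is decomposable, and every discrete decomposable group is in $\cC$. In particular, $\cC$ is the class of countable members of $\cE(\cD)$.
\end{prop}

\begin{proof}
In a countable discrete group, the subgroups which belong to $\cC$ form the least saturated family containing $\{1\}$. So a countable discrete group is decomposable if and only if it is in $\cC$.

By the remarks above, decomposability passes to closed subgroups and to quotients. It passes to increasing unions of open subgroups by (S1) and (S3). If $H\preceq V_1$ and $H\preceq V_2$, then taking preimages in $V_1$ gives $H\preceq V_1\preceq V_1\cap V_2$. Each open subgroup of a product of non-Archimedean groups contains a finite intersection of preimages of open subgroups of the factors. So decomposability passes to countable products. Extensions are treated in Lemma~\ref{lem: extensions}.
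\end{proof}

\subsection{Extensions}

The difficulty with an extension $M\vartriangleleft H$ is that the subgroups used to decompose $M$ need not be normalized by any open subgroup of $H$. We get around it with the following induction principle.

\begin{lemma}\label{lem: pairs}
Let a decomposable group $Q$ act continuously on a countable discrete set $D$. Consider pairs $(R,Z)$ where $R\leq Q$ is open and $Z\subset D$ is $R$-invariant. Suppose that a set $\cP$ of such pairs
\begin{enumerate}
\item[(a)] contains each pair $(R,Z)$ with $Z$ finite;
\item[(b)] contains a pair $(R,Z)$ whenever $(R',Z)\in\cP$, $R'\vartriangleleft R$, and $R/R'\in\cC$;
\item[(c)] is closed under coordinatewise unions of sequences increasing in both coordinates.
\end{enumerate}
Then $(Q,D)\in\cP$.
\end{lemma}

\begin{proof}
For open subgroups $R,U$ of $Q$, define $R\preceq_\alpha U$ by recursion on the ordinal $\alpha$. It holds if $R\leq U$, or if $R$ is the union of an increasing sequence of open subgroups $R_n$, with open $R_n'\vartriangleleft R_n$, such that
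\begin{equation}\label{eq: rank}
R_n/R_n'\in\cC\quad\text{and}\quad R_n'\preceq_{\beta_n}U\text{ for some }\beta_n<\alpha.
\end{equation}
By induction, $R\preceq_\alpha U$ is preserved by shrinking $R$, by enlarging $U$ or $\alpha$, and by conjugating $R$ and $U$ simultaneously. Moreover,
\begin{equation}\label{eq: intersection}
R\preceq_\alpha U_1\text{ and }R\preceq_\alpha U_2\implies R\preceq_\alpha U_1\cap U_2.
\end{equation}
This is clear for $\alpha=0$. For $\alpha>0$ both hypotheses have witnesses as in \eqref{eq: rank}. Intersect the two witnesses term by term. The resulting quotients embed in products of two groups from $\cC$, and the inductive hypothesis applies.

The groups $R$ such that $R\preceq_\alpha U$ for some $\alpha$ form a saturated family containing $U$. So for each open $U$ there is $\alpha$ with $Q\preceq_\alpha U$.

For finite $F\subset D$ let $Q_F$ be its pointwise stabilizer. We show by induction on $\alpha$, for all $R$ and $F$ at once, that $R\preceq_\alpha Q_F$ implies $(R,RF)\in\cP$. If $R\leq Q_F$, use (a). Otherwise take $R_n,R_n',\beta_n$ as in \eqref{eq: rank}. For finite $F'\subset R_nF$, the group $Q_{F'}$ contains a finite intersection of $R_n$-conjugates of $Q_F$. Since $R_n'$ is normal in $R_n$, \eqref{eq: intersection} gives $R_n'\preceq_{\beta_n}Q_{F'}$. So $(R_n',R_n'F')\in\cP$. Now (c), (b), and (c) show in turn that $(R_n',R_nF)$, $(R_n,R_nF)$, and $(R,RF)$ are in $\cP$.

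In particular $(Q,QF)\in\cP$ for all finite $F$, and $(Q,D)\in\cP$ by (c).
\end{proof}

\begin{lemma}\label{lem: extensions}
Let $M$ be a closed normal subgroup of a Polish group $H$. If $M$ and $H/M$ are decomposable, then so is $H$.
\end{lemma}

\begin{proof}
Let $\pi\colon H\to H/M$ be the quotient map. It is known that $H$ is non-Archimedean, and we recall why. Take an open subgroup $M_0$ of $M$, a symmetric open neighborhood $U$ of $1$ in $H$ with $U^3\cap M\subset M_0$, and an open subgroup $Q_0\subset\pi(U)$ of $H/M$. The symmetric open set $U'=U\cap\pi^{-1}(Q_0)$ maps onto $Q_0$, so $U'U'\subset U'M_0$. By induction on word length, the subgroup generated by $U'$ lies in $U'M_0$, which can be made arbitrarily small.

Taking preimages of $H/M\preceq\pi(W)$ under $\pi\restriction O$, we get
\begin{equation}\label{eq: quotient}
O\preceq W(O\cap M)\quad\text{for all open subgroups }W\leq O\text{ of }H.
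\end{equation}
Fix an open subgroup $V\leq H$ and a saturated family $\cF$ containing $V$. We must show that $H\in\cF$.

\begin{claim}\label{claim: fg}
Let $W\leq O$ be open subgroups of $H$ and $M_0=W\cap M$. Suppose that $\cF$ contains each open $O'\leq O$ such that $O'\cap M=\langle M_0,F\rangle$ for some finite $F$. Then $O\in\cF$.
\end{claim}

\begin{proof}
Let $L=O\cap M$. The group $W$ acts by conjugation on the countable set of double cosets $D=M_0\backslash L/M_0$, and $M_0$ acts trivially. For $l\in L$,
\begin{equation}\label{eq: commutator}
w\in W\cap lWl^{-1}\implies l^{-1}wlw^{-1}\in W\cap M=M_0.
\end{equation}
So the stabilizers are open, and the decomposable group $Q=\pi(W)$ acts continuously on $D$.

For open $R\leq Q$ and $R$-invariant $Z\subset D$, let $L_Z$ be the group generated by $M_0$ and the double cosets in $Z$, and put
\[
O(R,Z)=(W\cap\pi^{-1}(R))\,L_Z.
\]
This is an open subgroup of $O$, its intersection with $M$ is $L_Z$, and its image under $\pi$ is $R$. Let $\cP$ consist of the pairs with $O(R,Z)\in\cF$. Condition (a) of Lemma~\ref{lem: pairs} is our assumption. If $R'\vartriangleleft R$ is open, then $O(R',Z)=O(R,Z)\cap\pi^{-1}(R')$ is normal in $O(R,Z)$ with quotient $R/R'$. So (b) follows from (S2), and (c) follows from (S3). Therefore $WL=O(Q,D)\in\cF$, and $O\in\cF$ by \eqref{eq: quotient}.
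\end{proof}

Let $\cG$ be the family of open subgroups $K$ of $M$ such that $\cF$ contains every open $O\leq H$ with $O\cap M\leq K$. If $O\cap M\leq V$, then $O\preceq(O\cap V)(O\cap M)\leq V$ by \eqref{eq: quotient}. So $V\cap M\in\cG$. It suffices to show that $\cG$ is saturated, for then $M\in\cG$ and so $H\in\cF$. Condition (S1) is clear.

For (S3), let $K=\bigcup_nK_n$ be an increasing union of members of $\cG$, and let $O\cap M\leq K$. Choose an open $W\leq O$ with $M_0=W\cap M\leq K_0$. For finite $F\subset K$, the group $\langle M_0,F\rangle$ lies in some $K_n$. So Claim~\ref{claim: fg} gives $O\in\cF$.

For (S2), let $K'\in\cG$ be normal in $K$, and let $O\cap M\leq K$. Choose an open $W\leq O$ with $M_0=W\cap M\leq K'$. By Claim~\ref{claim: fg}, after replacing $O$ by some $O'$ and $W$ by $W\cap O'$, we may assume that $L=O\cap M=\langle M_0,F\rangle$ with $F$ finite. Let $L'$ be the normal closure of $M_0$ in $L$. Then $L'\leq K'$, and $W$ normalizes $L'$. The group $L/L'$ is a discrete quotient of an open subgroup of $M$, so it is decomposable and belongs to $\cC$.

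Put $W'=W\cap\bigcap_{l\in F}lWl^{-1}$. By \eqref{eq: commutator}, $W'$ centralizes $L/L'$, so $W'L'\vartriangleleft W'L$. Since $W'L'\cap M=L'\leq K'$, we have $W'L'\in\cF$ and $W'L/W'L'\cong L/L'$. Thus $W'L\in\cF$, and $O\in\cF$ by \eqref{eq: quotient}.
\end{proof}

\subsection{Locally finite kernels}

Let $\cC^*$ be the class of countable groups $\Gamma$ with $\Gamma/\LF(\Gamma)\in\cC$. Equivalently, $\Gamma/\Phi\in\cC$ for some locally finite normal subgroup $\Phi$. Note that $\cC^*$ contains all finite groups.

\begin{lemma}\label{lem: C*}
\begin{enumerate}
\item If $\Gamma'\vartriangleleft\Gamma$, $\Gamma'\in\cC^*$, and $\Gamma/\Gamma'\in\cC$, then $\Gamma\in\cC^*$.
\item $\cC^*$ is closed under unions of increasing sequences.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $\LF(\Gamma')$ is characteristic in $\Gamma'$, hence normal in $\Gamma$. The quotient is an extension of groups in $\cC$.

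(2) Let $\rho(\Gamma)$ be the normal subgroup generated by those finite subgroups of $\Gamma$ which have no nontrivial quotient in $\cC$. Suppose that $\Gamma\in\cC^*$. Each such finite subgroup has trivial image in $\Gamma/\LF(\Gamma)$, so $\rho(\Gamma)\leq\LF(\Gamma)$. Each finite $F\leq\Gamma$ has a least normal subgroup $F_0$ with $F/F_0\in\cC$. As $(F_0)_0$ is normal in $F$ and $\cC$ is closed under extensions, $(F_0)_0=F_0$, so $F_0\leq\rho(\Gamma)$. Hence $\LF(\Gamma)/\rho(\Gamma)$ is an increasing union of finite groups in $\cC$. It follows that $\Gamma/\rho(\Gamma)\in\cC$.

Now let $\Gamma=\bigcup_n\Gamma_n$ be an increasing union of groups in $\cC^*$. The groups $\rho(\Gamma_n)$ increase to $\rho(\Gamma)$, which is therefore locally finite. Also, $\Gamma/\rho(\Gamma)$ is an increasing union of quotients of the groups $\Gamma_n/\rho(\Gamma_n)$, so it is in $\cC$.
\end{proof}

\section{Homomorphisms from the $\Gamma$-jump}\label{sec: local}

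Fix a countably infinite group $\Gamma$ and a continuous action of a Polish group $\Lambda$ on a Polish space $X_0$, with a dense orbit and with orbit relation $E$. Put $X=X_0^\Gamma$ and $N=\Lambda^\Gamma$. Then $E^{[\Gamma]}$ is induced by $N\rtimes\Gamma$, where $(\gamma x)(\alpha)=x(\gamma^{-1}\alpha)$. Fix also a continuous action of a Polish group $H$ on a Polish space $Y$, and a Borel homomorphism $f\colon X\to Y$ from $E^{[\Gamma]}$ to its orbit relation.

``For generic $x$'' means ``for all $x$ outside a meager set''. Let $N_0\leq N$ be a countable dense subgroup. Since $N$ has a dense orbit, $N_0x$ is dense for generic $x\in X$. For finite $S\subset\Gamma$, let $N_S=\set{k\in N}{k\restriction S=1}$. A \textbf{box supported on $S$}, in $X$ or in $N$, is a product of nonempty open sets whose factors outside $S$ are the whole space.

\begin{defn}
For $\gamma\in\Gamma$, nonempty open $O\subset X$, and open $A\subset H$, write $\gamma\to_OA$ if for every $g\in N\gamma$,
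\[
f(gx)\in A\cdot f(x)\quad\text{for generic }x\in O\cap g^{-1}O.
\]
For $\Gamma'\leq\Gamma$, write $\Gamma'\to_OA$ if $\gamma\to_OA$ for all $\gamma\in\Gamma'$.
\end{defn}

These statements are preserved by shrinking $O$ and enlarging $A$, and $\Gamma\to_OH$ always holds. The condition $f(gx)\in A\cdot f(x)$ is analytic in $(g,x)$, so the sets considered below have the Baire property.

\begin{lemma}\label{lem: calculus}
\begin{enumerate}
\item If $\gamma\to_OA$ and $\delta\to_OA'$, then $\gamma^{-1}\to_OA^{-1}$ and $\gamma\delta\to_OAA'$.
\item If $1\to_OV$ and $\gamma\to_O\bigcup_{i<\omega}A_i$, with each $A_i$ open, then $\gamma\to_OVA_iV$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The statement about inverses is clear. Fix $g\in N\gamma\delta$. For generic $x\in O\cap g^{-1}O$ there is $n\in N_0$ with $n\delta x\in O$. Now $g(n\delta)^{-1}\in N\gamma$ and $N_0$ is countable. So for generic such $x$ we have $f(gx)\in A\cdot f(n\delta x)\subset AA'\cdot f(x)$.

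(2) Choose $g_0\in N\gamma$ with $O\cap g_0^{-1}O\neq\emptyset$. There are $i$ and a nonempty open $O_1\subset O\cap g_0^{-1}O$ such that $f(g_0x)\in A_i\cdot f(x)$ for generic $x\in O_1$. Fix $g\in N\gamma$. For generic $x\in O\cap g^{-1}O$ there is $n\in N_0$ with $nx\in O_1$. As $g(g_0n)^{-1}\in N$, for generic such $x$ we get
\[
f(gx)\in V\cdot f(g_0nx)\subset VA_i\cdot f(nx)\subset VA_iV\cdot f(x).\qedhere
\]
\end{proof}

The next two lemmas are forms of standard arguments from Hjorth's theory of turbulence~\cite{Hjo00}.

\begin{lemma}[Continuity]\label{lem: continuity}
Let $V$ be an open neighborhood of $1$ in $H$ and $O\subset X$ nonempty and open. There is a box $O_0\subset O$, supported on a finite set $S$, such that for every $k\in N_S$, $f(kx)\in V\cdot f(x)$ for generic $x\in O_0$.
\end{lemma}

\begin{proof}
Choose an open neighborhood $V_1$ of $1$ with $V_1V_1^{-1}\subset V$. Countably many right translates of $V_1$ cover $H$. So there are $h\in H$ and boxes $N'\subset N$, $O'\subset X$, with $N'\cdot O'\subset O$, such that $f(gx)\in V_1h\cdot f(x)$ for generic $(g,x)\in N'\times O'$. Let $S$ support both boxes. Then $O_0=N'\cdot O'$ is a box supported on $S$.

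For $k\in N_S$ we have $kN'=N'$. So for generic $(g,x)\in N'\times O'$, both $f(gx)$ and $f(kgx)$ lie in $V_1h\cdot f(x)$, and therefore $f(kgx)\in V\cdot f(gx)$. The conclusion follows, since $(g,x)\mapsto gx$ is a continuous open map onto $O_0$.
\end{proof}

\begin{lemma}\label{lem: trivial}
Suppose that for every open neighborhood $U$ of $1$ in $H$, every nonempty open subset of $X$ contains some $O$ with $1\to_OU$. Then $f$ maps a comeager set into one $H$-orbit.
\end{lemma}

\begin{proof}
Let $U$ range over a countable base at $1$ in $H$, and $O$ over a countable base of $X$. There is a comeager $N_0$-invariant set $C\subset X$ on which $f$ is continuous, such that for all $x\in C$:
\begin{itemize}
\item $N_0x$ is dense;
\item for each $U$ there is $O\ni x$ with $1\to_OU$;
\item if $1\to_OU$, $n\in N_0$, and $x,nx\in O$, then $f(nx)\in U\cdot f(x)$.
\end{itemize}
Fix complete metrics on $H$ and $Y$, and let $x,x'\in C$. We construct $x_j\in C$, $h_j\in H$, sets $U_j$, and decreasing sets $O_j\ni x_j$. For even $j$ we require $x_j\in N_0x$ and $f(x_j)=h_j\cdot f(x)$. For odd $j$ we require the same with $x'$ in place of $x$.

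Start with $x_0=x$ and $h_0=1$. Given $x_j$ and $h_j$, choose $U_j$ so that $U_jh_j$ has diameter less than $2^{-j}$. Choose $O_j\ni x_j$, inside $O_{j-1}$ if $j>0$, so that $1\to_{O_j}U_j$ and $f(O_j\cap C)$ has diameter less than $2^{-j}$. Choose $x_{j+1}\in O_j$ in the required $N_0$-orbit. A suitable $h_1$ exists because $f$ is a homomorphism. For $j>0$, both $x_{j-1}$ and $x_{j+1}$ lie in $O_{j-1}$, so we may choose $h_{j+1}\in U_{j-1}h_{j-1}$.

The sequences $(h_{2j})$ and $(h_{2j+1})$ are Cauchy, with limits $h$ and $h'$. The distance between $f(x_j)$ and $f(x_{j+1})$ tends to $0$, so $h\cdot f(x)=h'\cdot f(x')$.
\end{proof}

Lemma~\ref{lem: continuity} controls all but finitely many coordinates. A single shift controls the remaining ones, at the cost of a conjugation. This is the mechanism behind the unbalancedness of jumps in \cite{AP21} and the use of disjoint supports in \cite{Sha26}.

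\begin{lemma}[Disjoint supports]\label{lem: disjoint}
Suppose that $\Gamma'\leq\Gamma$ is infinite, $K\leq H$ is open, and $\Gamma'\to_OK$. For every open neighborhood $V$ of $1$ in $H$ there are $h\in K$ and a nonempty open $O'\subset O$ such that $1\to_{O'}Vh^{-1}Vh$.
\end{lemma}

\begin{proof}
Choose a symmetric open neighborhood $V_1$ of $1$ with $V_1^3\subset V$. Apply Lemma~\ref{lem: continuity} to $V_1$ to get $O_0\subset O$ and $S$. Pick $\gamma\in\Gamma'$ with $\gamma S\cap S=\emptyset$. The boxes $O_0$ and $\gamma^{-1}O_0$ have disjoint supports, so they intersect. Since $\gamma\to_OK$, there are $h\in K$ and a box $O'\subset O_0\cap\gamma^{-1}O_0$ such that
\begin{equation}\label{eq: shift}
f(\gamma x)\in V_1h\cdot f(x)\quad\text{for generic }x\in O'.
\end{equation}

Fix $g\in N$. Write $g=k_1k_2$, where $k_1\in N_S$ and $k_2$ is trivial outside $S$. Then $\gamma k_2\gamma^{-1}\in N_S$. If $x$ and $gx$ are in the box $O'$, then so is $k_2x$. For generic such $x$, the choice of $O_0$ and \eqref{eq: shift} give
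\[
f(\gamma k_2x)\in V_1\cdot f(\gamma x)\subset V_1^2h\cdot f(x)\quad\text{and}\quad f(\gamma k_2x)\in V_1h\cdot f(k_2x).
\]
Hence $f(k_2x)\in h^{-1}V_1^3h\cdot f(x)$, and $f(gx)\in V_1\cdot f(k_2x)\subset Vh^{-1}Vh\cdot f(x)$.
\end{proof}

\section{Proof of Theorem~\ref{thm: ergodicity}}

We keep the notation of Section~\ref{sec: local}.

\subsection{Passing to smaller subgroups}

\begin{prop}\label{prop: descent}
Suppose that $\Gamma'\leq\Gamma$ is infinite, $K\leq H$ is open, and $\Gamma'\to_OK$.
\begin{enumerate}
\item If $K'\vartriangleleft K$ is open, there are $O'\subset O$ and $\Gamma''\vartriangleleft\Gamma'$ such that $\Gamma''\to_{O'}K'$ and $\Gamma'/\Gamma''$ is a section of $K/K'$.
\item If $K=\bigcup_nK_n$ is an increasing union of open subgroups, there are $O'\subset O$, $m<\omega$, and increasing subgroups $\Gamma_n$, $n\geq m$, with union $\Gamma'$, such that $\Gamma_n\to_{O'}K_n$.
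\end{enumerate}
\end{prop}

\begin{proof}
(1) Apply Lemma~\ref{lem: disjoint} with $V=K'$. By normality we get $1\to_{O'}K'$. By Lemma~\ref{lem: calculus}(1),
\[
L=\set{(\gamma,hK')\in\Gamma'\times K/K'}{\gamma\to_{O'}hK'}
\]
is a group. By Lemma~\ref{lem: calculus}(2), applied to the cosets of $K'$ in $K$, it projects onto $\Gamma'$. So $\Gamma''=\set{\gamma}{(\gamma,K')\in L}$ is normal in $\Gamma'$. The surjection $L\to\Gamma'/\Gamma''$ factors through the projection of $L$ to $K/K'$. Thus $\Gamma'/\Gamma''$ is a section of $K/K'$.

(2) Apply Lemma~\ref{lem: disjoint} with $V=K_0$, and choose $m$ with $h\in K_m$. Then $1\to_{O'}K_m$. For $n\geq m$ let $\Gamma_n=\set{\gamma\in\Gamma'}{\gamma\to_{O'}K_n}$. These are subgroups by Lemma~\ref{lem: calculus}(1), and they exhaust $\Gamma'$ by Lemma~\ref{lem: calculus}(2).
\end{proof}

\subsection{Conclusion of the proof}

We verify the hypothesis of Lemma~\ref{lem: trivial}. Fix an open neighborhood $U$ of $1$ in $H$ and a nonempty open $O_*\subset X$. Choose a symmetric open neighborhood $U_1$ of $1$ with $U_1^4\subset U$.

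\begin{claim}
There are an infinite $\Gamma'\leq\Gamma$, a nonempty open $O\subset O_*$, and an open subgroup $K\subset BU_1$ such that $\Gamma'\to_OK$.
\end{claim}

\begin{proof}
In case (a), apply Proposition~\ref{prop: descent}(1) to $\Gamma\to_{O_*}H$ and the open normal subgroup $B$. The resulting subgroup of $\Gamma$ is infinite by assumption, so $K=B$ works.

In case (b), use the notation of Section~\ref{sec: prelim}. By assumption $\Gamma\notin\cC^*$. Let $\cF$ be the family of open subgroups $K\leq H$ such that, for all $\Gamma'\leq\Gamma$ and all nonempty open $O\subset O_*$,
\[
\Gamma'\to_OK\implies\Gamma'\in\cC^*.
\]
This family is saturated. Indeed, (S1) is clear, and in checking (S2) and (S3) we may assume that $\Gamma'$ is infinite. Then (S2) follows from Proposition~\ref{prop: descent}(1) and Lemma~\ref{lem: C*}(1), and (S3) follows from Proposition~\ref{prop: descent}(2) and Lemma~\ref{lem: C*}(2).

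By Proposition~\ref{prop: decomposable}, $H/B$ is decomposable. Let $K$ be the preimage of an open subgroup of $H/B$ contained in the image of $U_1$. Then $K\subset BU_1$ and $H\preceq K$. Since $\Gamma\to_{O_*}H$, we have $H\notin\cF$, and therefore $K\notin\cF$. So $\Gamma'\to_OK$ for some $O\subset O_*$ and some $\Gamma'\notin\cC^*$. Such a group $\Gamma'$ is infinite.
\end{proof}

As $B$ is thin, there is an open neighborhood $V\subset U_1$ of $1$ with $b^{-1}Vb\subset U_1$ for all $b\in B$. Lemma~\ref{lem: disjoint} gives $h\in K$ and $O'\subset O$ with $1\to_{O'}Vh^{-1}Vh$. Write $h=bu$ with $b\in B$ and $u\in U_1$. Then
\[
Vh^{-1}Vh\subset U_1u^{-1}U_1u\subset U.
\]
Thus $1\to_{O'}U$. By Lemma~\ref{lem: trivial}, $f$ maps a comeager set into one orbit. This proves Theorem~\ref{thm: ergodicity}.

\section{Proof of Theorem~\ref{thm: p-group}}

\subsection{The group}

Let $A=\Z_p^{<\omega}$, with the discrete topology. Let $P=A^\omega$, and let $P_m$ be the open subgroup of sequences which vanish in coordinates $0,\dots,m$. For a set $D$, write $\Z_p[D]$ for the vector space over $\Z_p$ with basis $D$. Define Polish groups $H_n$, each having $P$ as an open subgroup, by
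\[
H_0=P,\qquad W_n=\bigoplus_{m,i<\omega}\Z_p[H_n/P_m],\qquad H_{n+1}=W_n\rtimes H_n.
\]
Here $W_n$ is countable and discrete. The group $H_n$ acts on it by left translation, with open stabilizers, so $H_{n+1}$ is a Polish group in which $H_n$ is open.

Let $\mathbf H(p)=\bigcup_nH_n$, with each $H_n$ open. This is a Polish group in $\cE(\{\Z_p\})$. Each $H_n$ is solvable of exponent dividing $p^{n+1}$, so $\mathbf H(p)$ is a locally finite $p$-group. Killing all the $W_n$ gives a retraction $h\mapsto\bar h$ of $\mathbf H(p)$ onto $P$.

\subsection{A lemma}

By a $P$-space we mean a standard Borel space with a Borel action of $P$. Call a Borel equivariant map $Y\to Z$ of $P$-spaces a \textbf{bundle} if $Y$ is covered by the ranges of countably many Borel partial sections, each of which is $P_m$-equivariant, with $P_m$-invariant Borel domain, for some $m$. Composing sections, we see that a composition of bundles is a bundle.

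\begin{lemma}\label{lem: bundles}
Let $Z_0\to Z_1\to\cdots$ be bundles, with composites $\rho_n\colon Z_0\to Z_n$. The equivalence relation on $Z_0$ given by
\[
z\sim z'\iff\exists n\;\big(\rho_n(z')\in P\cdot\rho_n(z)\big)
\]
is Borel reducible to an equivalence relation induced by $\mathbf H(p)$.
\end{lemma}

\begin{proof}
We construct Borel $H_n$-spaces $Y_n$ and bundles $\tau_n\colon Y_n\to Z_n$ such that
\begin{enumerate}
\item $\tau_n(hy)=\bar h\tau_n(y)$ for $h\in H_n$;
\item $H_n$ is transitive on the preimage of each $P$-orbit under $\tau_n$;
\item $Y_n$ embeds in $Y_{n+1}$ by an $H_n$-equivariant Borel injection lying over $Z_n\to Z_{n+1}$.
\end{enumerate}
Start with $Y_0=Z_0$. To merge the orbits at the next stage, we replace each fiber by the vector space which it spans, and let $W_n$ act by translations.

Given $Y_n$, view it as a bundle over $Z_{n+1}$, with countable fibers $Y_n^z$. Put
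\[
Y_{n+1}=\set{(z,w)}{z\in Z_{n+1},\ w\in\Z_p[Y_n^z]},\qquad\tau_{n+1}(z,w)=z.
\]
Coding $w$ as a finite subset of $Y_n\times\Z_p$ makes this a standard Borel space. Each $h\in H_n$ maps $Y_n^z$ bijectively onto $Y_n^{\bar hz}$. Extending linearly, we get a Borel action $h(z,w)=(\bar hz,hw)$. Sending $y\in Y_n^z$ to $(z,y)$, with $y$ viewed as a basis vector, gives (3).

Let $\Sigma$ be the vector space of Borel maps $s$ on $Z_{n+1}$ with $s(z)\in\Z_p[Y_n^z]$. The group $H_n$ acts on it linearly by $(hs)(z)=h\cdot s(\bar h^{-1}z)$. Take partial sections witnessing that $Y_n\to Z_{n+1}$ is a bundle, and extend them by $0$. Adding copies of $0$ if needed, we may list them as $s_{m,i}\in\Sigma$, for $m,i<\omega$, where $P_m$ fixes $s_{m,i}$. There is then an $H_n$-equivariant linear map $v\mapsto s_v$ from $W_n$ to $\Sigma$, which sends the coset $hP_m$ in the summand indexed by $(m,i)$ to $hs_{m,i}$. Let $v\in W_n$ act by
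\[
v(z,w)=(z,w+s_v(z)).
\]
Conjugating this map by $h\in H_n$ gives translation by $hs_v=s_{hv}$. So we have a Borel action of $H_{n+1}$, and it satisfies (1).

The vectors $s_{m,i}(z)$ span $\Z_p[Y_n^z]$, so $W_n$ is transitive on each fiber of $\tau_{n+1}$. This gives (2). It also shows that the countably many sections $z\mapsto(z,s_v(z))$ cover $Y_{n+1}$. Each $v$ is fixed by some $P_m$, so $\tau_{n+1}$ is a bundle. This completes the construction.

The direct limit $Y=\bigcup_nY_n$ is a standard Borel space with a Borel action of $\mathbf H(p)$. A point $z\in Z_0$, viewed in $Y_n$, lies over $\rho_n(z)$. By (1) and (2), $z'\in H_n\cdot z$ if and only if $\rho_n(z')\in P\cdot\rho_n(z)$. So the inclusion $Z_0\to Y$ is a reduction. By Fact~\ref{fact: standard}(1), the action on $Y$ can be made continuous.
\end{proof}

\subsection{Conclusion of the proof}

Write $\Phi=\bigcup_n\Phi_n$ and $I=\bigcup_nI_n$ as increasing unions, where $\Phi_n$ is a finite subgroup and $I_n$ is a finite $\Phi_n$-invariant set. The relation $E_0^{[\Phi_m\curvearrowright I_m]}$ is induced by the countable locally finite group $(\Z_2^{<\omega})^{I_m}\rtimes\Phi_m$, so it is hyperfinite. Hence there is a Borel reduction
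\[
r_m\colon(2^\omega)^{I_m}\to\Z_p^\omega
\]
of this relation to the coset relation of $A\leq\Z_p^\omega$. Note that $r_m$ is countable-to-one.

Let $T_m$ be the set of pairs $(u,C)$, where $C$ is a class of the product relation $E_0^{I_m}$ and $u\in r_m(x)+A$ for some, equivalently every, $x\in C$. The Borel set $\set{(u,x)}{u\in r_m(x)+A}$ has countable sections over $u$. So the Lusin--Novikov theorem gives a Borel choice of a representative $x\in C$ for each $(u,C)\in T_m$, and $T_m$ is a standard Borel space. It carries commuting Borel actions of $A$, on the first coordinate, and of $\Phi_m$, on the second.

Define
\[
\tilde Z_n=\set{(u_m,C_m)_{m\geq n}\in\prod_{m\geq n}T_m}{C_{m+1}\restriction I_m=C_m\text{ for all }m\geq n}.
\]
An element $a\in P$ acts by adding $a_m$ to $u_m$ for each $m\geq n$. This commutes with the diagonal action of the finite group $\Phi_n$. So $Z_n=\tilde Z_n/\Phi_n$ is a $P$-space, and deleting the first term gives an equivariant map $Z_n\to Z_{n+1}$.

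\begin{claim}
The map $Z_n\to Z_{n+1}$ is a bundle.
\end{claim}

\begin{proof}
It suffices to show that $\tilde Z_n\to\tilde Z_{n+1}$ and $\tilde Z_{n+1}\to Z_{n+1}$ are bundles. Sections of their composite can then be followed by the quotient map $\tilde Z_n\to Z_n$.

For the first map, let $x$ be the chosen representative for $(u_{n+1},C_{n+1})$. The possible $n$th terms are the pairs $(r_n(x\restriction I_n)+a,\ C_{n+1}\restriction I_n)$ for $a\in A$. Each $a$ thus defines a Borel section, which is $P_{n+1}$-equivariant.

For the second map and $m\geq n+1$, let $D_m\subset Z_{n+1}$ be the set of those $\Phi_{n+1}$-orbits whose members have pairwise distinct $m$th terms. It is Borel and $P$-invariant. Two distinct members of an orbit differ in some $C_m$, and hence in all later ones. As the orbits are finite, the sets $D_m$ cover $Z_{n+1}$. Fix a Borel linear order on $T_m$, and order each orbit in $D_m$ by its $m$th terms. For each $j$, choosing the $j$th member, when there is one, is a $P_m$-equivariant Borel partial section. These sections cover $\tilde Z_{n+1}$.
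\end{proof}

For $x\in(2^\omega)^I$, let $z(x)\in Z_0$ be the $\Phi_0$-orbit of the sequence
\[
\big(r_m(x\restriction I_m),\ [x\restriction I_m]_{E_0^{I_m}}\big)_{m<\omega}.
\]
The map $x\mapsto z(x)$ is Borel. Two members of $\tilde Z_n$ lie in the same $P$-orbit exactly when they have the same sequence $(C_m)_{m\geq n}$. So $\rho_n(z(x))$ and $\rho_n(z(y))$ lie in the same $P$-orbit exactly when some $\Phi_n$-shift of $x$ is coordinatewise $E_0$-related to $y$. Therefore $x\mapsto z(x)$ reduces $E_0^{[\Phi\curvearrowright I]}$ to the relation $\sim$ of Lemma~\ref{lem: bundles}. This proves Theorem~\ref{thm: p-group}.

\end{document}
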